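\documentclass{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Sigh{\widehat{\varSigma}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\fl{\mathrm{fl}}
\def\lo{\mathrm{ld}}
\def\sm{\mathrm{sm}}
\newcommand\dotp[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\soft}{soft}

\begin{document}

\title{Random design analysis of iterated Hadamard sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
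This work shows that four randomized Hadamard transforms, followed by uniform sampling of coordinates, embed any set $T$ of unit vectors with distortion $\epsilon$ in $O((w(T)^2+1)/\epsilon^2)$ dimensions, where $w(T)$ is the Gaussian width. This is Gordon's bound for Gaussian matrices. It has no logarithmic factors and holds for all ambient and target dimensions, which answers a question of Sun and Xu. Three transforms suffice for finite sets and unions of subspaces, unless their complexity is within a polylogarithmic factor of the ambient dimension. The proofs use a decomposition in which the error of an empirical second moment matrix enters only through lower-order terms.
\end{abstract}

\maketitle

\section{Introduction}

In oblivious dimension reduction, a set $T$ of unit vectors in $\R^d$ is fixed, and a random matrix $A\in\R^{m\times d}$ is drawn without knowledge of $T$. The aim is to make the distortion
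\[ \sup_{x\in T}\bigl|\|Ax\|-1\bigr| \]
small using few rows. For a Gaussian matrix, the distortion is at most of order $(w(T)+1)/\sqrt m$, where $w(T)$ is the Gaussian width~\cite{Gordon}. This one bound covers finite sets, subspaces, sparse vectors, and the cones that arise in constrained least squares.

Gaussian matrices are expensive to store and apply. A common substitute flips the signs of the coordinates at random, applies the Walsh--Hadamard transform, repeats these two steps a few times, and keeps $m$ random coordinates. We call one round of the two steps a \emph{block}. The known bounds for general sets lose logarithmic factors, and Sun and Xu~\cite[Question~I]{SunXu} ask whether Hadamard embeddings can attain the Gaussian bound for every set.

This work proves that four blocks attain it. The approach resembles the analysis of ridge regression by Hsu, Kakade, and Zhang~\cite{HKZ}. They treat sampled rows as a random design, and use a random rotation to bound its statistical leverage. Their bound on the empirical second moment matrix loses a logarithm, but their decomposition confines that loss to lower-order terms. The leading noise term is a quadratic form governed by its trace. Our proof has a similar division for an arbitrary set. Each rotated vector is split into:
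\begin{itemize}
\item a part of small leverage, which contributes the leading term and is handled by tail inequalities for quadratic forms;
\item a part of small effective dimension, for which a coarse bound on the second moment matrix is enough;
\item a part of small norm, for which the coarse bound is also enough.
\end{itemize}
The decomposition tolerates a loss that is polynomial in the ratio of $d$ to the complexity being considered. A loss of $\log d$ is too large when that ratio is constant. The fourth block is used to remove this dependence on $d$.

\medskip\noindent{\bf Outline.}
Section~\ref{sec:prelim} sets up the problem and reviews earlier work. Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies them to constrained least squares. Section~\ref{sec:proofs} contains the proofs. The probability inequalities they use are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

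\subsection{Notation}

The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. The Euclidean norm of a vector and the spectral norm of a matrix are written $\|\cdot\|$. We also view vectors as functions of a uniformly random coordinate, with the \emph{normalized} quantities
\[
\dotp{f,g}:=\frac1d\sum_i f_ig_i,\qquad
\|f\|_2:=\frac{\|f\|}{\sqrt d},\qquad
\|f\|_1:=\frac1d\sum_i|f_i|,\qquad
\|f\|_\infty:=\max_i|f_i| .
\]
The ratio $\|f\|_\infty/\|f\|_2$ is the leverage parameter of~\cite{HKZ} for a design with the single column $f$. Let $B:=\{f:\|f\|_2\le1\}$, and let $S_\eta$ consist of the vectors in $B$ with at most $\eta d$ nonzero coordinates. Thus $\|s\|_1\le\sqrt\eta$ for $s\in S_\eta$.

The coordinatewise product is $f\cdot g$. The maps
\[ \clip_\lambda(a):=\max\{-\lambda,\min\{a,\lambda\}\},\qquad \soft_\lambda(a):=a-\clip_\lambda(a) \]
act coordinatewise on vectors. The Gaussian width of a nonempty set $T$ is $w(T):=\E\sup_{x\in T}g^\top x$, where $g\sim N(0,I)$.

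\subsection{Iterated Hadamard sketches}

Throughout, $d\ge2$ is a power of two, $1\le m\le d$, and $p:=m/d$. Let $H$ be the symmetric orthogonal Walsh--Hadamard matrix, with entries $\pm d^{-1/2}$. Let $D,D_1,D_2,\dotsc$ be independent diagonal matrices of independent uniform signs. Let $P\in\R^{m\times d}$ select a uniformly random set of $m$ coordinates, independently of the signs. The sketch with $r$ blocks is
\[ A_r:=p^{-1/2}\,P\,HD_r\cdots HD_1 . \]
It can be applied in $O(rd\log d)$ operations.

\subsection{Design model}

For an orthogonal matrix $U$, define
\[ \Sigh:=p^{-1}U^\top P^\top PU,\qquad \Delta:=\Sigh-I,\qquad \|f\|_{\Sigh}^2:=\dotp{f,\Sigh f} . \]
Then $\Sigh$ is the empirical second moment of $m$ sampled rows of $\sqrt d\,U$, whose population second moment is $I$. The matrix $p\Sigh$ is an orthogonal projection of rank $m$, so
\begin{equation}\label{eq:proj}
\|\Delta\|\le p^{-1},\qquad \|\Sigh f\|_2=p^{-1/2}\|f\|_{\Sigh} .
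\end{equation}
We measure errors against the Gaussian rate
\[ \err(t):=\sqrt{t/m}+t/m . \]

\begin{condition}[Coarse accuracy at a positive integer $t$]\label{cond}
Put $\delta:=t/d$ and $\kappa:=\delta^{-1/20}$. For every integer $k\in[\delta^2d,d]$,
\[ \sup_{s\in S_{k/d}}|\dotp{s,\Delta s}|\le\kappa\err(k) . \]
In addition, $\max_j|\Delta_{jj}|\le\err(t)$.
\end{condition}

This is a restricted isometry property that may miss the Gaussian rate by the factor $\kappa$. It is verified in Proposition~\ref{prop:coarse}, and is not an assumption of the theorems.

\subsection{Related work}

Ailon and Chazelle~\cite{AC} introduced the randomized Hadamard transform for dimension reduction. Ailon and Liberty~\cite{AL} and Ailon and Rauhut~\cite{AR} used repeated blocks to obtain optimal embeddings of finite sets and sparse vectors, respectively, for target dimensions up to roughly $\sqrt d$. Three blocks are used in practice as a substitute for a random rotation~\cite{AILRS}. Yang~\cite{Yang} analyzes two blocks for linear subspaces.

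For general symmetric sets and constant failure probability, Oymak, Recht, and Soltanolkotabi~\cite{ORS} show that one block has distortion $\epsilon$ when $m\ge C\epsilon^{-2}w(T)^2\log^4d$. They use restricted isometries at many scales, building on~\cite{KW}. The closest result to ours is that of Sun and Xu~\cite{SunXu}. They show that $A_3$ has distortion $\epsilon$ with probability $1-e^{-t}$, for $t\ge1$, when
\[ m\ge C\epsilon^{-2}w(T)^2\,t^2\log^4\bigl(e+w(T)t/\epsilon\bigr) . \]
They also prove that no bound depending only on $w(T)$ and $\epsilon$ can hold for two blocks. With one more block than theirs, our requirement is $m\ge C\epsilon^{-2}(w(T)^2+t)$, for $t\le d^c$.

The logarithms cannot be removed just by sharpening the restricted isometry bound for $PH$. At sparsity $k$, order $k\log(2k)\log(2ed/k)$ rows suffice~\cite{BIK}, and this is necessary for most $k$~\cite{BLLMR}. The bounds of~\cite{KMR} for random convolutions, the analogues of $HDH$, also contain powers of $\log d$.

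Several tools below are borrowed. Maurey's empirical method and the symmetrization argument are used as in~\cite{RV}. Allowing exceptional coordinates in the approximations follows~\cite{Bourgain,HR}. Clipping rotated vectors also appears in~\cite{SunXu}. The duality step in Lemma~\ref{lem:two} is in the spirit of~\cite{Gowers}, and the passage from one vector to a general set follows~\cite{LMPV}.

\section{Dimension reduction with Hadamard blocks}\label{sec:main}

\subsection{Review of the Gaussian analysis}

The benchmark is the following form of Gordon's theorem.

\begin{proposition}[Gaussian sketches; \cite{Gordon,LMPV}]\label{prop:gordon}
Let $A$ have independent $N(0,1/m)$ entries, let $T$ be a set of Euclidean unit vectors, and let $t\ge1$. With probability at least $1-e^{-t}$,
\[ \sup_{x\in T}\bigl|\|Ax\|-1\bigr|\le C\,\frac{w(T)+\sqrt t}{\sqrt m} . \]
\end{proposition}

\subsection{From coarse to sharp accuracy}

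The first proposition says that the loss $\kappa$ disappears after rotation. Here and below, $\delta_0>0$ is a sufficiently small absolute constant.

\begin{proposition}[Effect of errors in $\Sigh$]\label{prop:sharp}
Fix $P$ and $U$ satisfying Condition~\ref{cond} at $t\le\delta_0d$. There is an event $\cE$, determined by $D_2,D_3$ and of probability at least $1-8\exp(-d^{1/10}/2)$, with the following property. For each fixed $x$ with $\|x\|_2=1$, the vector $z:=D_3HD_2HD_1x$ satisfies
\[ \Pr\bigl[\cE\text{ and }|\dotp{z,\Delta z}|>C\err(t)\bigr]\le Ce^{-t} . \]
\end{proposition}

The event $\cE$ does not depend on $x$, so its failure probability is paid only once in a union bound.

\begin{proposition}[Coarse accuracy]\label{prop:coarse}
Let $d\ge C$, let $t\le\delta_0d$ be a positive integer, and put $\delta:=t/d$.
\begin{enumerate}
\item If $U=H$ and $\delta\le\log^{-400}d$, then Condition~\ref{cond} holds with probability at least $1-\exp(-\delta^{-1/40}/2)$.
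\item If $U=HDH$ and $\delta\ge d^{-1/40}$, then Condition~\ref{cond} holds with probability at least $1-\exp(-d^{1/18}/2)$.
\end{enumerate}
\end{proposition}

\subsection{Three blocks}

Sets that can be handled at a single scale need only the first case of Proposition~\ref{prop:coarse}.

\begin{theorem}[Finite sets and unions of subspaces]\label{thm:three}
Let $T$ consist of the Euclidean unit vectors in a union of $N$ subspaces of dimension at most $k$. Pick $t\ge1$, and put $q:=k+\log N+t$. If $q\le d/\log^{401}d$ and $t\le(d/q)^{1/50}$, then with probability at least $1-e^{-t}$,
\[ \sup_{x\in T}\bigl|\|A_3x\|-1\bigr|\le C\sqrt{q/m} . \]
\end{theorem}

\subsection{Four blocks}

Our main result places no restriction on the set or on $m$.

\begin{theorem}[Arbitrary sets]\label{thm:four}
Let $T$ be any nonempty set of Euclidean unit vectors, and pick $1\le t\le d^c$. With probability at least $1-e^{-t}$,
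\[ \sup_{x\in T}\bigl|\|A_4x\|-1\bigr|\le C\,\frac{w(T)+\sqrt t}{\sqrt m} . \]
\end{theorem}

\begin{remark}[Tightness]
Distortion $\epsilon$ is achieved with $m=\min\{d,\lceil C\epsilon^{-2}(w(T)^2+t)\rceil\}$ rows. The normalized differences of $N$ points have squared width at most $4\log N$. The lower bound of~\cite{LN} therefore shows that no embedding improves the order $w(T)^2/\epsilon^2$ for all sets. We have not optimized the constants.
\end{remark}

\begin{remark}[Range of $t$]
Unlike Proposition~\ref{prop:gordon}, Theorem~\ref{thm:four} must restrict $t$, and $c\le1/2$ is necessary. Let $d\ge16$ be a power of four, let $m=d/2$, and let $x$ be the normalized indicator of a binary subspace with $\sqrt d$ elements. The matrix $H$ maps such a vector to another of the same kind. With probability $2^{-4\sqrt d}$, every sign met along the way is positive. The sample then misses the support with probability at least $4^{-\sqrt d}$, in which case $A_4x=0$.
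\end{remark}

\begin{remark}[Number of blocks]
By Theorem~\ref{thm:four} and the two-block counterexample of~\cite{SunXu}, the least number of blocks that gives the Gaussian bound for all sets is three or four. We do not determine which.
\end{remark}

\section{Application to constrained least squares computations}\label{sec:app}

Let $X\in\R^{d\times n}$ and $b\in\R^d$, and let $\beta$ minimize $\|X\beta'-b\|^2$ over $\beta'$ in a convex set $\mathcal K$. The scheme studied in~\cite{PW} replaces this problem by a sketched one with $m$ rows. Let $\hat\beta$ minimize $\|A_4(X\beta'-b)\|^2$ over $\mathcal K$. Forming the sketch takes $O(nd\log d)$ operations. Let $T$ consist of the normalizations of the nonzero vectors $X(\beta'-\beta)$, $\beta'\in\mathcal K$, and assume that it is nonempty.

\begin{corollary}
Pick $1\le t\le d^c$. If $m\ge C(w(T)^2+t)$, then with probability at least $1-3e^{-t}$,
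\[ \|X\hat\beta-b\|^2\le\Bigl(1+C\,\frac{w(T)^2+t}{m}\Bigr)\|X\beta-b\|^2 . \]
\end{corollary}
\begin{proof}
Write $r:=b-X\beta=\|r\|\bar r$ with $\|\bar r\|=1$, and $h:=X(\hat\beta-\beta)$. Apply Theorem~\ref{thm:four} to $T$ and to the normalizations of $2\bar r+T$ and $2\bar r-T$. Normalization is $1$-Lipschitz outside the open unit ball, so these sets have width at most $w(T)$ by the Sudakov--Fernique inequality. By polarization, with $\epsilon:=C\sqrt{(w(T)^2+t)/m}\le1/2$,
\[ \|A_4h\|^2\ge(1-\epsilon)\|h\|^2,\qquad (A_4h)^\top A_4r\le h^\top r+\epsilon\|h\|\|r\| . \]
Optimality of $\hat\beta$ gives $\|A_4h\|^2\le2(A_4h)^\top A_4r$. The excess error therefore satisfies
\[ \|h\|^2-2h^\top r\le\epsilon\|h\|^2+2\epsilon\|h\|\|r\| . \]
Optimality of $\beta$ gives $h^\top r\le0$. Hence $\|h\|\le4\epsilon\|r\|$, and the excess is at most $16\epsilon^2\|r\|^2$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:three} and Theorem~\ref{thm:four}}\label{sec:proofs}

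Section~\ref{sec:basic} gives two basic lemmas. Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}. Sections~\ref{sec:sampling} and~\ref{sec:two} prove the two parts of Proposition~\ref{prop:coarse}, and Section~\ref{sec:finish} deduces the theorems.

\subsection{Basic properties of truncation and rotation}\label{sec:basic}

The quantity $\|\soft_\lambda f\|_2$ is the distance from $f$ to a cube, so it is convex and $1$-Lipschitz for $\|\cdot\|_2$. Coordinatewise, $|\soft_{\lambda+\lambda'}(f+g)|\le|\soft_\lambda f|+|\soft_{\lambda'}g|$. If $f\in B$, then $\soft_\lambda f$ has at most $d/\lambda^2$ nonzero coordinates, and $\|\soft_\lambda f\|_1\le1/\lambda$. For any $f$,
\begin{equation}\label{eq:sparse}
\sup_{s\in S_\eta}\dotp{s,f}\le\lambda\sqrt\eta+\|\soft_\lambda f\|_2 .
\end{equation}
If a random variable $Z$ satisfies $\Pr[|Z|>a]\le2e^{-a^2/(2\sigma^2)}$ for all $a>0$, integration gives
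\begin{equation}\label{eq:soft}
\bigl(\E[\soft_\lambda(Z)^2]\bigr)^{1/2}\le2\sigma e^{-\lambda^2/(4\sigma^2)} .
\end{equation}

The second part of the next lemma is the leverage computation of~\cite[Lemma~1]{HKZ}, with weights.

\begin{lemma}[Effect of one block]\label{lem:block}
Fix vectors $f,g$ and numbers $\lambda,t,\sigma>0$ with $\|f\|_2\le\sigma$. Each of the following holds with probability at least $1-e^{-t}$:
\begin{align}
\|\soft_\lambda(HDf)\|_2&\le2\sigma e^{-\lambda^2/(4\sigma^2)}+3\|f\|_\infty\sqrt{t/d},\label{eq:flat}\\
\|g\cdot HDf\|_2^2&\le2\|f\|_2^2\|g\|_2^2+3\|f\|_\infty^2\|g\|_\infty^2\,t/d .\label{eq:weighted}
\end{align}
\end{lemma}
\begin{proof}
By Hoeffding's inequality, \eqref{eq:soft} applies to every coordinate of $HDf$. This bounds the mean of the left side of~\eqref{eq:flat}. That side is a convex function of the signs with Euclidean Lipschitz constant $\|f\|_\infty/\sqrt d$, so Lemma~\ref{lem:convex} applies.

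The left side of~\eqref{eq:weighted} is a positive semidefinite quadratic form in the signs. Its trace is $\|f\|_2^2\|g\|_2^2$, and its norm is at most $\|f\|_\infty^2\|g\|_\infty^2/d$. Apply Lemma~\ref{lem:quad}.
\end{proof}

In the next lemma, $\lambda^2$ acts as a regularization level and $\eta d/\lambda^2$ as the effective dimension.

\begin{lemma}[Approximation at level $\lambda$]\label{lem:maurey}
For $\eta,\lambda>0$, there is a finite set $\cN$ with
\[ \log|\cN|\le\frac{2\eta d}{\lambda^2}\log\Bigl(e+\frac{6\lambda^2}{\eta}\Bigr) \]
such that, whenever $\|u\|_1\le\sqrt\eta$ and $\ell\ge1$, some $f\in\cN$ satisfies $\|\soft_{\ell\lambda}(Hu-f)\|_2\le2\lambda e^{-\ell^2/4}$. If $\lambda^2\ge\eta d$, then $\cN=\{0\}$.
\end{lemma}
\begin{proof}
The vector $Hu$ is a convex combination of the $2d$ vectors $\pm d\sqrt\eta\,He_j$, whose entries are $\pm\sqrt{\eta d}$. This settles the case $\lambda^2\ge\eta d$. Otherwise, put $n:=\lceil\eta d/\lambda^2\rceil\le2\eta d/\lambda^2$, and let $\cN$ consist of all averages of $n$ of these vectors, with repetition. There are at most $(e+2ed/n)^n$ of them.

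Draw the $n$ vectors independently according to the convex combination. By Hoeffding's inequality, \eqref{eq:soft} applies with $\sigma=\lambda$ to each coordinate of the error of their average. Some outcome therefore satisfies the claim.
\end{proof}

\subsection{Effect of errors in $\Sigh$}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $M:=\delta^{-1/5}$, $\epsilon:=\sqrt{t/m}$, and $Q(f,g):=\dotp{D_3f,\Delta D_3g}$. Note that $\kappa M\delta^{1/4}=1$. Call a statement \emph{likely} if it fails with probability at most $Ce^{-t}$.

By Condition~\ref{cond}, Lemma~\ref{lem:kw}, and polarization, for fixed $f,g$ and $\max\{1,\delta^2d\}\le t'\le t$,
\begin{equation}\label{eq:crude}
|Q(f,g)|\lesssim\kappa\err(t')\|f\|_2\|g\|_2
\quad\text{with probability at least }1-8e^{-t'} .
\end{equation}

\emph{The event $\cE$.}
Take $\cN$ from Lemma~\ref{lem:maurey} with $\eta:=\kappa^2\delta$ and $\lambda:=\delta^{-1/6}$, and put $\cN':=\soft_M(\cN)\cap2B$. Let $\cE$ be the event that
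\[ |Q(HD_2f,HD_2f)|\le C\err(t)\quad\text{for all }f\in\cN' . \]
Here $\eta d/\lambda^2=\delta^{37/30}d$. If this is at most one, then $\cN'=\{0\}$ and $\cE$ always holds. Otherwise,
\[ t':=t/\kappa^2=\delta^{33/30}d\ge d^{4/37}\ge d^{1/10}, \]
and $\log|\cN'|\le t'/2$ because $\delta\le\delta_0$. Since $\kappa\err(t')\le\err(t)$, a union bound in~\eqref{eq:crude}, conditionally on $D_2$, gives $\Pr[\cE]\ge1-8e^{-t'/2}$.

\emph{The decomposition.}
Write $x=x'+x''$, where $x'$ contains the coordinates exceeding $\eta^{-1/2}$ in magnitude. Then $\|D_1x'\|_1\le\sqrt\eta$. Lemma~\ref{lem:maurey}, with $\ell=M/\lambda=\delta^{-1/30}$, gives $f\in\cN$ such that
\[ \|\soft_M(HD_1x'-f)\|_2\le1/\kappa . \]
It follows that $\|\soft_Mf\|_2\le2$. By~\eqref{eq:flat}, it is likely that $\|\soft_M(HD_1x'')\|_2\le4/\kappa$. Thus $HD_1x=a_\fl+a_\lo+a_\sm$, where
\[
a_\fl:=\clip_Mf+\clip_M(HD_1x'-f)+\clip_M(HD_1x''),\qquad a_\lo:=\soft_Mf\in\cN' ,
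\]
and
\[ \|a_\sm\|_2\le5/\kappa,\qquad \|a_\fl\|_\infty\le3M,\qquad \|a_\fl\|_2\le4 . \]
Condition on such a $D_1$, and define
\[ y:=HD_2HD_1x,\qquad v:=\clip_M(HD_2a_\fl),\qquad u:=y-v . \]
By~\eqref{eq:flat}, it is likely that $\|\soft_M(HD_2a_\fl)\|_2\lesssim1/\kappa$. In that case, $u=HD_2a_\lo+u_\sm$ with $\|u_\sm\|_2\lesssim1/\kappa$. With $y':=y+u$, we have $\|y'\|_2\lesssim1$ and
\begin{equation}\label{eq:decomp}
\dotp{z,\Delta z}=Q(y,y)=Q(v,y')+Q(u,u) .
\end{equation}

\emph{The lower-order term.}
On $\cE$, the contribution of $HD_2a_\lo$ alone to $Q(u,u)$ is $O(\err(t))$. The remaining terms involve $u_\sm$, whose norm cancels the factor $\kappa$ in~\eqref{eq:crude}. Hence it is likely that, on $\cE$,
\begin{equation}\label{eq:lower}
|Q(u,u)|\lesssim\err(t) .
\end{equation}

\emph{A weighted bound for $v$.}
Define a deterministic set $\cR$ according to two cases.
\begin{itemize}
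\item[(a)] If $p\le\delta^{1/2}$, let $\cR$ be the intersection of $B$ with the range of $\Sigh$.
\item[(b)] If $p>\delta^{1/2}$, let $\cR:=\{\sqrt p\,\Delta s:s\in S_{40\delta}\}$.
\end{itemize}
We show that the following is likely over $D_2$:
\begin{equation}\label{eq:vr}
\sup_{r\in\cR}\|v\cdot r\|_2\lesssim1 .
\end{equation}
Put $k:=\lceil\delta^{1/2}d\rceil$, and take $r\in\cR$ and $s'\in S_{k/d}$. In case (a),
\[ \dotp{s',r}\le\sqrt p\,\|s'\|_{\Sigh}\le\sqrt{p(1+\kappa\err(k))}\lesssim\kappa\delta^{1/4} . \]
In case (b), Condition~\ref{cond} and~\eqref{eq:proj} give
\[ \dotp{s',r}\le\sqrt p\,\kappa\err(k+40t)\lesssim\kappa\delta^{1/4},\qquad
\|r\|_2\le1+\sqrt{1+\kappa\err(40t)}\lesssim1 . \]
Let $r'$ retain the $k$ largest coordinates of $r$ in magnitude. In both cases $\|r'\|_2\lesssim\kappa\delta^{1/4}$, and therefore $\|r-r'\|_\infty\lesssim\kappa$.

Take $1/2$-nets of the $m$-dimensional ball in case (a), or of the $\binom d{40t}$ coordinate balls in case (b). This gives $\cR_0\subset\cR$ with $\log|\cR_0|\lesssim\delta^{1/2}d$, such that the supremum of any seminorm on $\cR$ is at most twice its maximum on $\cR_0$. Apply~\eqref{eq:weighted} with tail parameter $t+\log|\cR_0|$. It is likely that every $r\in\cR_0$ satisfies
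\[ \|v\cdot r\|_2\le\|(r-r')\cdot HD_2a_\fl\|_2+M\|r'\|_2\lesssim1+\kappa M\delta^{1/4}=2 . \]
This proves~\eqref{eq:vr}.

\emph{The leading term.}
Condition also on $D_2$, and put $V:=\|v\cdot\Delta D_3y'\|_2$. Apply Lemma~\ref{lem:self} to $G:=\diag(v)\Delta\diag(y')/d$. Condition~\ref{cond} gives $|\tr G|\lesssim\err(t)$, so it is likely that
\begin{equation}\label{eq:lead}
|Q(v,y')|\lesssim\err(t)+\sqrt\delta\,\bigl(V^2+\E_{D_3}V^2\bigr)^{1/2} .
\end{equation}

In case (a), we have $M\le p^{-1/2}$. By~\eqref{eq:vr} and~\eqref{eq:proj}, every $f$ satisfies
\[ \|v\cdot\Delta f\|_2\le\|v\cdot\Sigh f\|_2+M\|f\|_2\lesssim p^{-1/2}\bigl(\|f\|_{\Sigh}+\|f\|_2\bigr) . \]
The bound on the diagonal of $\Delta$ gives $\E_{D_3}\|D_3y'\|_{\Sigh}^2\lesssim(1+\epsilon)^2$. By~\eqref{eq:lower},
\[ \|D_3y'\|_{\Sigh}\le\|D_3y\|_{\Sigh}+\|D_3u\|_{\Sigh}\lesssim1+\epsilon+|Q(y,y)|^{1/2} . \]

In case (b), \eqref{eq:vr} says that the quadratic form of $\Delta\diag(v)^2\Delta$ is $O(1/p)$ on $S_{40\delta}$. In particular, its diagonal entries are $O(1/p)$, so $\E_{D_3}V^2\lesssim1/p$. By Lemma~\ref{lem:kw}, it is likely that $V^2\lesssim1/p$.

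In either case, \eqref{eq:decomp}, \eqref{eq:lower}, and~\eqref{eq:lead} give
\[ |Q(y,y)|\lesssim\epsilon+\epsilon^2+\epsilon|Q(y,y)|^{1/2} . \]
Hence $|Q(y,y)|\lesssim\epsilon+\epsilon^2=\err(t)$.
\end{proof}

\subsection{Effect of sampling}\label{sec:sampling}

Fix $\tau\ge1$. Let $N(\cF,a)$ be the least number of $\|\cdot\|_\infty$-balls of radius $a$, with arbitrary centers, that cover $\cF$. Define
\[
\theta(\cF):=\inf\Bigl\{r+\frac1{\sqrt d}\Bigl(\sqrt\tau\max_{f\in\cF'}\|f\|_\infty+\int_0^\infty\sqrt{\log N(\cF',a)}\,da\Bigr)\Bigr\},
\]
where the infimum is over $r\ge0$ and finite sets $\cF'$ with $\cF\subset\cF'+rB$. For finite $\cN$, and for finite sums of sets,
\begin{equation}\label{eq:theta}
\theta(\cN)\le\max_{f\in\cN}\|f\|_\infty\,\frac{\sqrt\tau+\sqrt{\log|\cN|}}{\sqrt d},\qquad
\theta\Bigl(\sum_{j\ge1}\cF_j\Bigr)\le2\sum_{j\ge1}j^2\theta(\cF_j) .
\end{equation}
The second inequality follows by covering the $j$-th summand at radius $a/(2j^2)$.

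\begin{lemma}[Sampling]\label{lem:sampling}
Fix $\cF\subset B$, and put $\gamma:=\theta(\cF)/\sqrt p$. With probability at least $1-e^{-\tau}$,
\[ \sup_{f\in\cF}\Bigl|\frac{\|Pf\|^2}m-\|f\|_2^2\Bigr|\lesssim\gamma+\gamma^2 . \]
\end{lemma}
\begin{proof}
We may assume $\gamma>0$. Choose $r$ and $\cF'$ within a factor two of the infimum, and discard points of $\cF'$ outside $(1+r)B$. Let $Z$ be the supremum in the statement with $\cF'$ in place of $\cF$, and put $\zeta:=(\E Z^\tau)^{1/\tau}$.

First sample $i_1,\dotsc,i_m$ with replacement. For independent signs $\xi_j$, the process $f\mapsto\sum_j\xi_jf_{i_j}^2$ has, given the sample, subgaussian increments for the metric
\[ 2\sqrt{m\bigl(Z+(1+r)^2\bigr)}\,\|f-f'\|_\infty . \]
Symmetrization and Lemma~\ref{lem:chain}(1), with Hoeffding's inequality at the base point, give $\zeta\lesssim\gamma\sqrt{\zeta+(1+r)^2}$. Since $r\le2\gamma$, this implies $\zeta\lesssim\gamma+\gamma^2$.

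Sampling without replacement does not increase the expectation of a convex function of the sample sum~\cite{Hoeffding,GN}. So the same moment bound holds for $P$, and Markov's inequality bounds $Z$. Finally, adding an element of $rB$ changes both $\|Pf\|/\sqrt m$ and $\|f\|_2$ by at most $2\gamma$. Both are $O(1+\gamma)$ on $\cF'$, so their squares change by $O(\gamma+\gamma^2)$.
\end{proof}

\begin{lemma}[Clipped transforms]\label{lem:clipped}
Let $0<\eta\le1\le M$ and $R\ge\max\{M,1/\eta,2\}$. Put $\cF:=\{\clip_M(Hu):\|u\|_1\le\sqrt\eta\}$. There are $J\lesssim\log R$ finite sets $\cN_j$, with $h_j:=\max_{f\in\cN_j}\|f\|_\infty\le2M$, such that
\[ h_j\sqrt{\frac{\log|\cN_j|}d}\lesssim\sqrt\eta\log R,\qquad \cF\subset\cN_1+\dotsb+\cN_J+(C\sqrt\eta\log R)B . \]
Consequently, $\theta(\cF)\lesssim(\sqrt\eta+M\sqrt{\tau/d})\log^4R$.
\end{lemma}
\begin{proof}
Put $\ell:=4\sqrt{\log R}$ and $\lambda_j:=2^{-j}M$, and let $J\ge0$ be the first index with $\lambda_J\le\sqrt\eta$. For $v=\clip_M(Hu)$ and $j\ge1$, take $f_j$ from Lemma~\ref{lem:maurey} at level $\lambda_j$. Put $g_j:=\clip_Mf_j$ and $g_0:=0$. Then
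\[ \|\soft_{\ell\lambda_j}(v-g_j)\|_2\le2R^{-3}\quad(j\ge0),\qquad \|\soft_{3\ell\lambda_j}(g_j-g_{j-1})\|_2\le4R^{-3}\quad(j\ge1). \]
Let $\cN_j$ consist of all possible values of $\clip_{3\ell\lambda_j}(g_j-g_{j-1})$. Then $h_j\le\min\{3\ell\lambda_j,2M\}$ and $\log|\cN_j|\lesssim\eta d\lambda_j^{-2}\log R$. The sum of the clipped increments is within $\ell\lambda_J+(4J+2)R^{-3}$ of $v$. The last claim follows from~\eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}(1)]
Take $\tau:=\delta^{-1/40}\ge\log^{10}d$. For $\eta=k/d$, vectors in $HS_\eta$ have entries bounded by $\sqrt{\eta d}$. Lemma~\ref{lem:clipped}, with $M=\sqrt{\eta d}$ and $R=d$, gives $\theta(HS_\eta)\lesssim\sqrt{\eta\tau}\log^4d$. By Lemma~\ref{lem:sampling},
\[ \sup_{s\in S_\eta}|\dotp{s,\Delta s}|\le C\tau\log^8d\cdot\err(k)\le\tau^2\err(k)=\kappa\err(k) \]
for all $k$, except with probability $de^{-\tau}\le e^{-\tau/2}$. The diagonal of $\Delta$ is zero.
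\end{proof}

\subsection{Effect of the fourth block}\label{sec:two}

The factor $\log d$ above comes from very large entries of $Hs$. The next lemma removes it. Those entries form a sparse vector, and after the signs are flipped, this vector is close to a sum of sparse vectors whose transforms have controlled leverage.

\begin{lemma}[Two transforms]\label{lem:two}
Let $d\ge C$, $\tau:=d^{1/18}$, and $d^{-1/20}\le\eta\le1/2$. Put $L:=\log(1/\eta)$. With probability at least $1-de^{-\tau}$,
\[ \theta(HDHS_\eta)\lesssim\sqrt\eta\,L^5 . \]
\end{lemma}
\begin{proof}
Put $\mu_k:=\eta^{-2^k}$ for $k\ge1$, so that $\mu_{k+1}=\mu_k^2$ and $\sum_k\mu_k^{-1/2}\le2\eta$. Let $K$ be the first index with $\mu_K\ge d^{1/8}$. Then $2\le K\lesssim\log d$ and $\mu_K<d^{1/4}$. Define the compact convex sets
\[ \cC_k:=\{f:\|f\|_1\le\mu_k^{-1/2},\ \|Hf\|_\infty\le\mu_k^4\},\qquad \cC:=\cC_1+\dotsb+\cC_K . \]
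For $s\in S_\eta$, put $u_s:=D\soft_{\mu_2}(Hs)\in B$. Let $\rho$ be the largest $\|\cdot\|_2$-distance from any $u_s$ to $\cC$. Then
\[ HDHS_\eta\subset HD\clip_{\mu_2}(HS_\eta)+H\cC+\rho B . \]
By~\eqref{eq:theta}, it suffices to treat the three summands separately.

\emph{The clipped part.}
Take the sets $\cN_j$ from Lemma~\ref{lem:clipped} with $M=R=\mu_2=\eta^{-4}$. They satisfy $h_j\sqrt{\tau/d}\lesssim\sqrt\eta$. Apply~\eqref{eq:flat} to each element of $\cN_j$, with $\sigma=h_j$, $\lambda=5h_j\sqrt L$, and tail parameter $\tau+\log|\cN_j|$. Except with probability $e^{-\tau}$, clipping at this level moves each element of $HD\cN_j$ by $O(\sqrt\eta L)$. Thus $\theta(HD\cN_j)\lesssim\sqrt\eta L^{3/2}$. Summing by~\eqref{eq:theta} bounds the first summand by $O(\sqrt\eta L^{9/2})$.

\emph{The set $H\cC$.}
Apply Lemma~\ref{lem:clipped} with $1/\mu_k$ in place of $\eta$, with $R=\mu_k^4$, and with
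\[ M=\min\{\mu_k^4,\sqrt{d/\mu_k}\}\le(\mu_k^4)^{1/18}(d/\mu_k)^{17/36}=\mu_k^{-1/4}\sqrt{d/\tau} . \]
Clipping at $M$ leaves $H\cC_k$ unchanged. Hence $\theta(H\cC_k)\lesssim\mu_k^{-1/4}\log^4\mu_k$, and~\eqref{eq:theta} gives $\theta(H\cC)\lesssim\sqrt\eta L^4$.

\emph{Reduction of $\rho$ by duality.}
Define the deterministic set
\[ \cG:=\{g:\|g\|_2\le\sqrt\eta,\ \dotp{g,f}\le1\text{ for all }f\in\cC\} . \]
Let $f^*$ be the projection of $u_s$ on $\cC$, and put $g^*:=u_s-f^*$. Then $\dotp{g^*,f}\le\dotp{g^*,f^*}\le\|u_s\|_2^2/2$ for all $f\in\cC$. Taking $f=0$ gives $\|g^*\|_2^2\le\dotp{g^*,u_s}$. If $\|g^*\|_2>\sqrt\eta$, then $g:=\sqrt\eta\,g^*/\|g^*\|_2$ lies in $\cG$, and $\sqrt\eta\,\|g^*\|_2\le\dotp{g,u_s}$. So $\rho\lesssim\sqrt{\eta L}$ will follow from
\begin{equation}\label{eq:goal}
\sup_{g\in\cG,\ s\in S_\eta}\dotp{g,u_s}\lesssim\eta\sqrt L .
\end{equation}

\emph{Small nets for $\cG$.}
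The second constraint in $\cC_K$ is implied by the first, because $\mu_K^4\ge\sqrt d$. Hence $\|g\|_\infty\le\sqrt{\mu_K}$ for $g\in\cG$, and
\[ g=\clip_{\mu_1}g+\sum_{k<K}\phi_k(g),\qquad \phi_k:=\clip_{\mu_{k+1}}-\clip_{\mu_k} . \]
Fix $k<K$, and write $\mu:=\mu_k$. The support function of the intersection $\cC_k$ at $g$ equals
\[ \min\bigl\{\mu^{-1/2}\|g'\|_\infty+\mu^4\|g''\|_1:\ g=g'+Hg''\bigr\} . \]
Thus every $g\in\cG$ has the form $g'+Hg''$ with $\|g'\|_\infty\le\sqrt\mu$ and $\|g''\|_1\le\mu^{-4}$.

Apply Lemma~\ref{lem:maurey} to $g''$ with $\lambda=1$ and $\ell=\sqrt\mu$. This divides $\cG$ into at most $\exp(Cd\mu^{-7})$ classes, such that any $g,\bar g$ in one class satisfy $\|\soft_{4\sqrt\mu}(g-\bar g)\|_2\le4e^{-\mu/4}$. The map $\phi_k$ is $1$-Lipschitz, and $\phi_k(g)-\phi_k(\bar g)$ has at most $2d/\mu^2$ nonzero coordinates. Therefore $\|\phi_k(g)-\phi_k(\bar g)\|_2\lesssim\mu^{-1/2}$.

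Choosing one representative from each class gives $\cG_k\subset\phi_k(\cG)$ such that each $g\in\cG$ has approximants $f_k\in\cG_k$ with
\begin{equation}\label{eq:nets}
\|\phi_k(g)-f_k\|_2\lesssim\mu_k^{-1/2},\qquad \|f_k\|_\infty\le\mu_k^2,\qquad \log|\cG_k|\lesssim d\mu_k^{-7} .
\end{equation}
The vectors $\phi_k(g)$ have the same signs, so $\sum_k\|\phi_k(g)\|_2^2\le\eta$. Hence there is a fixed $\sigma_*^2=C\eta\ge\eta$ such that, for every $g\in\cG$,
\begin{equation}\label{eq:var}
\sum_{k<K}\lceil2d\|f_k\|_2^2\rceil/d\le\sigma_*^2 .
\end{equation}

H\"older's inequality gives $|\dotp{\clip_{\mu_1}g,u_s}|\le\mu_1/\mu_2$ and $|\dotp{\soft_{\mu_3}g,D\clip_{\mu_2}(Hs)}|\le\mu_2/\mu_3$. Both are at most $\eta$. With $f_k:=0$ for $k\ge K$, it follows that
\begin{equation}\label{eq:split}
\dotp{g,u_s}\le C\eta+\dotp{f_1,u_s}+\dotp{f_2,u_s}+\Bigl\langle s,\sum_{k\ge3}HDf_k\Bigr\rangle .
\end{equation}
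Put $\lambda:=2\sigma_*\sqrt L$. For $k<K$, we will use the estimate
\begin{equation}\label{eq:dev}
\mu_k^2\sqrt{(d\mu_k^{-7}+\tau)/d}\lesssim\mu_k^{-1/2},
\end{equation}
which holds because $\mu_k<d^{1/8}$.

\emph{The first two levels.}
Fix $k\in\{1,2\}$ with $k<K$, and $f\in\cG_k$. By Lemma~\ref{lem:contract}, \eqref{eq:sparse}, and~\eqref{eq:soft},
\[ \E\sup_{s\in S_\eta}\dotp{f,u_s}\le\E\sup_{s\in S_\eta}\dotp{s,HDf}\le\lambda\sqrt\eta+2\sigma_*\eta\lesssim\eta\sqrt L . \]
The first supremum is convex in the signs, with Lipschitz constant $\mu_k^2/\sqrt d$. By Lemma~\ref{lem:convex}, \eqref{eq:nets}, and~\eqref{eq:dev}, it is $O(\eta\sqrt L)$ for all $f\in\cG_k$, except with probability $e^{-\tau}$.

\emph{The remaining levels.}
Separate bounds here would lose a factor depending on $K$, so we add variances instead. For a standard normal variable $\zeta$, define
\[ F_\sigma(y):=\Bigl(\frac1d\sum_i\E_\zeta\bigl[\soft_\lambda(y_i+\sigma\zeta)^2\bigr]\Bigr)^{1/2} . \]
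This function is convex and $1$-Lipschitz for $\|\cdot\|_2$, and it is nondecreasing in $\sigma\ge0$. The conditional mean of $\sqrt{\pi/2}\,\zeta$ given its sign is that sign. Jensen's inequality, applied in each coordinate, therefore gives for fixed $y,f$
\begin{equation}\label{eq:jensen}
\E F_\sigma(y+HDf)\le F_{\sigma'}(y),\qquad\text{where }\sigma'^2:=\sigma^2+\lceil2d\|f\|_2^2\rceil/d .
\end{equation}

For $3\le k<K$, let $\mathcal Y_k$ consist of all sums $\sum_lHD^{(l)}f_l$ over $l=k+2,k+4,\dotsc$ below $K$, where $f_l\in\cG_l$ and the $D^{(l)}$ are arbitrary diagonal sign matrices. This set is deterministic. Since $f_l$ has at most $d/\mu_l^2$ nonzero coordinates,
\[ \log|\mathcal Y_k|\lesssim d\mu_{k+2}^{-2}=d\mu_k^{-8} . \]
Apply Lemma~\ref{lem:convex} and~\eqref{eq:jensen} to every $y\in\mathcal Y_k$, every $f\in\cG_k$, and the $O(d)$ values of $\sigma^2\in[0,\sigma_*^2]$ that are multiples of $1/d$. By~\eqref{eq:dev}, except with probability $e^{-\tau}$, all of them satisfy
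\[ F_\sigma(y+HDf)\le F_{\sigma'}(y)+C\mu_k^{-1/2} . \]

Start at $\sigma=0$, and use this inequality to remove the levels $k=3,5,\dotsc$ in increasing order. By~\eqref{eq:var}, $\sigma$ never exceeds $\sigma_*$. Hence, for all $g\in\cG$,
\[ \Bigl\|\soft_\lambda\Bigl(\sum_{k\ge3\text{ odd}}HDf_k\Bigr)\Bigr\|_2\le F_{\sigma_*}(0)+C\eta\lesssim\eta . \]
The even levels are treated in the same way. By~\eqref{eq:sparse}, the last term in~\eqref{eq:split} is $O(\eta\sqrt L)$, which proves~\eqref{eq:goal}. In total we excluded $O(\log d)$ events, each of probability at most $e^{-\tau}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coarse}(2)]
If $\delta^2d\le k\le d/2$, then $\eta:=k/d\ge d^{-1/20}$. Apply Lemma~\ref{lem:two}, and then Lemma~\ref{lem:sampling} conditionally on $D$. Except with total probability $d(d+1)e^{-\tau}\le e^{-\tau/2}$, all such $k$ satisfy
\[ \sup_{s\in S_{k/d}}|\dotp{s,\Delta s}|\le C\log^{10}(1/\delta)\err(k)\le\kappa\err(k), \]
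since $\delta\le\delta_0$. For $k>d/2$, use~\eqref{eq:proj}. Taking $k=\lceil\delta^2d\rceil\le2\delta t$ gives $|\Delta_{jj}|\le\kappa\sqrt{2\delta}\err(t)\le\err(t)$.
\end{proof}

\subsection{From one vector to a set}\label{sec:finish}

The distortion never exceeds $\sqrt{d/m}$, so in both theorems we may assume that $d$ exceeds any given constant. From now on, unit vectors are Euclidean; Proposition~\ref{prop:sharp} applies to them by homogeneity. For $a\ge0$, the bound $|a^2-1|\lesssim\err(t)$ implies $|a-1|\lesssim\sqrt{t/m}$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take a $1/4$-net of the unit sphere of each subspace, using at most $9^kN$ points in total. The supremum of $|\|A_3x\|^2-1|$ over $T$ is at most twice its maximum over these points. Apply Propositions~\ref{prop:sharp} and~\ref{prop:coarse}(1) with $U=H$ and parameter $t':=\lceil C'q\rceil$. The maximum is $O(\err(q))$, except with probability
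\[ C9^kNe^{-t'}+8\exp(-d^{1/10}/2)+\exp\bigl(-(d/t')^{1/40}/2\bigr) . \]
For a large constant $C'$ and large $d$, each term is at most $e^{-t}/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For each positive integer $n\le\delta_0d$, apply Propositions~\ref{prop:sharp} and~\ref{prop:coarse} with parameter $n$, in one of two ways.
\begin{itemize}
\item If $n/d<d^{-1/40}$, take $U=H$, the signs $D_2,D_3,D_4$, and the input $HD_1x$.
\item Otherwise, take $U=HD_4H$, the signs $D_1,D_2,D_3$, and the input $x$.
\end{itemize}
Let $\cE_*$ be the event that Condition~\ref{cond} and the corresponding event $\cE$ hold for every $n$. It does not depend on $x$, and $\Pr[\cE_*]\ge1-\exp(-d^{c'})$ for an absolute constant $c'>0$. For every unit $x$ and real $n\ge1$,
\begin{equation}\label{eq:point}
\Pr\bigl[\,|\|A_4x\|^2-1|>C\err(n)\bigm|\cE_*\bigr]\le Ce^{-n} .
\end{equation}
Here we round $n$ up, and use~\eqref{eq:proj} if the result exceeds $\delta_0d$.

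Take unit vectors $x\ne\pm x'$. Let $u$ and $u'$ be the normalizations of the orthogonal vectors $x-x'$ and $x+x'$. Apply~\eqref{eq:point} to $x$, $u$, and $(u\pm u')/\sqrt2$. When all four bounds hold, polarization gives
\[ \bigl|\|A_4x\|^2-\|A_4x'\|^2\bigr|\le2\|x-x'\|\,|(A_4u)^\top A_4u'|\lesssim\|x-x'\|\err(n) . \]
If $C\err(n)\le1/2$, divide by $\|A_4x\|+\|A_4x'\|\ge1/2$. Otherwise $n\gtrsim m$, so $\|A_4u\|\lesssim\sqrt{n/m}$, and we use the triangle inequality. In either case,
\[ \bigl|\|A_4x\|-\|A_4x'\|\bigr|\lesssim\|x-x'\|\sqrt{n/m} . \]
The increment is zero when $x=\pm x'$.

Conditionally on $\cE_*$, the process $x\mapsto\sqrt m\,\|A_4x\|$ therefore has subgaussian increments on the sphere. Lemma~\ref{lem:chain}(2), together with~\eqref{eq:point} at one point of $T$, gives the claimed bound with conditional failure probability at most $e^{-t}/2$. If $t\le d^{c'/2}$, then $\cE_*$ also fails with probability at most $e^{-t}/2$.
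\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39, 2009.
\bibitem{AL} N.~Ailon and E.~Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.}, 42, 2009.
\bibitem{AR} N.~Ailon and H.~Rauhut. Fast and RIP-optimal transforms. \emph{Discrete Comput. Geom.}, 52, 2014.
\bibitem{AILRS} A.~Andoni, P.~Indyk, T.~Laarhoven, I.~Razenshteyn, and L.~Schmidt. Practical and optimal LSH for angular distance. In \emph{NIPS}, 2015.
\bibitem{BLLMR} J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek, and S.~Rao. An improved lower bound for sparse reconstruction from subsampled Walsh matrices. \emph{Discrete Analysis}, 2023:3.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford, 2013.
\bibitem{Bourgain} J.~Bourgain. An improved estimate in the restricted isometry problem. In \emph{Lecture Notes in Math.} 2116, 2014.
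\bibitem{BIK} W.~Burstein, A.~Iosevich, and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.
\bibitem{Gordon} Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Lecture Notes in Math.} 1317, 1988.
\bibitem{Gowers} W.~T. Gowers. Decompositions, approximate structure, transference, and the Hahn--Banach theorem. \emph{Bull. London Math. Soc.}, 42, 2010.
\bibitem{GN} D.~Gross and V.~Nesme. Note on sampling without replacing from a finite collection of matrices. arXiv:1001.2738, 2010.
\bibitem{HR} I.~Haviv and O.~Regev. The restricted isometry property of subsampled Fourier matrices. arXiv:1507.01768, 2015.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{HKZ} D.~Hsu, S.~M. Kakade, and T.~Zhang. Random design analysis of ridge regression. \emph{Found. Comput. Math.}, 14, 2014.
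\bibitem{HKZq} D.~Hsu, S.~M. Kakade, and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.}, 17, 2012.
\bibitem{KMR} F.~Krahmer, S.~Mendelson, and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.}, 67, 2014.
\bibitem{KW} F.~Krahmer and R.~Ward. New and improved Johnson--Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.}, 43, 2011.
\bibitem{LN} K.~G. Larsen and J.~Nelson. Optimality of the Johnson--Lindenstrauss lemma. In \emph{FOCS}, 2017.
\bibitem{LMPV} C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Lecture Notes in Math.} 2169, 2017.
\bibitem{ORS} S.~Oymak, B.~Recht, and M.~Soltanolkotabi. Isometric sketching of any set via the restricted isometry property. \emph{Inf. Inference}, 7, 2018.
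\bibitem{PW} M.~Pilanci and M.~J. Wainwright. Randomized sketches of convex programs with sharp guarantees. \emph{IEEE Trans. Inform. Theory}, 61, 2015.
\bibitem{RV} M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.}, 61, 2008.
\bibitem{SunXu} M.~Sun and Z.~Xu. Hadamard transforms for dimension reduction. arXiv:2610.25762, 2026.
\bibitem{HDP} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge, 2018.
\bibitem{Yang} Y.~Yang. Subspace embeddings with the rerandomized SRHT. arXiv:2609.13946, 2026.
\end{thebibliography}

\appendix

\section{Probability tail inequalities}

Throughout, $\xi$ is a vector of independent uniform signs, and $t>0$. The first four lemmas are published results.

\begin{lemma}[Quadratic forms; \cite{HKZq}]\label{lem:quad}
If $G\succeq0$, then with probability at least $1-e^{-t}$,
\[ \xi^\top G\xi\le\tr G+2\sqrt{t\tr(G^2)}+2t\|G\|\le2\tr G+3t\|G\| . \]
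\end{lemma}

\begin{lemma}[Convex concentration; {\cite[Theorem~6.10]{BLM}}]\label{lem:convex}
If $F$ is convex and $L$-Lipschitz for the Euclidean norm, then $\Pr[F(\xi)>\E F(\xi)+3L\sqrt t]\le e^{-t}$.
\end{lemma}

\begin{lemma}[Contraction; {\cite[Chapter~11]{BLM}}]\label{lem:contract}
If the functions $\psi_i$ are $1$-Lipschitz with $\psi_i(0)=0$, and $V$ is bounded, then
\[ \E\sup_{v\in V}\sum_i\xi_i\psi_i(v_i)\le\E\sup_{v\in V}\sum_i\xi_iv_i . \]
\end{lemma}

\begin{lemma}[Dudley's and Talagrand's inequalities; {\cite[Chapter~8]{HDP}}]\label{lem:chain}
Let $(Z_x)$ be a separable process on a metric space $(T,\varrho)$, with $\Pr[|Z_x-Z_{x'}|>\varrho(x,x')\sqrt n]\le Ce^{-n}$ for all $n\ge1$. Put $Z:=\sup_{x,x'}|Z_x-Z_{x'}|$, and let $t\ge1$.
\begin{enumerate}
\item With $N(T,\varrho,a)$ denoting the covering number,
\[ (\E Z^t)^{1/t}\lesssim\int_0^\infty\sqrt{\log N(T,\varrho,a)}\,da+\sqrt t\operatorname{diam}(T) . \]
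\item If $T\subset\R^d$ and $\varrho$ is Euclidean, then $Z\lesssim w(T)+\sqrt t\operatorname{diam}(T)$ with probability at least $1-e^{-t}$.
\end{enumerate}
\end{lemma}

The next lemma is a rescaled form of the theorem of Krahmer and Ward.

\begin{lemma}[{\cite[Theorem~3.1]{KW}}]\label{lem:kw}
Let $G\succeq-I$ be symmetric, let $a>0$, and let $k\ge40t$. Suppose that $|\dotp{s,Gs}|\le a$ for all $s\in S_{k/d}$. Then each fixed $f$ satisfies $|\dotp{Df,GDf}|\le4a\|f\|_2^2$ with probability at least $1-4e^{-t}$.
\end{lemma}
\begin{proof}
For $a<1/4$, this is the cited theorem applied to $(I+G)^{1/2}$. For larger $a$, apply that case to $G/(8a)$.
\end{proof}

The last inequality follows from the usual decoupling by a random partition~\cite[Section~6.1]{HDP}.

\begin{lemma}[Self-normalized quadratic forms]\label{lem:self}
For any square matrix $G$, with probability at least $1-2e^{-t}$,
\[ |\xi^\top G\xi-\tr G|\le4\sqrt t\,\bigl(\|G\xi\|^2+\E\|G\xi\|^2\bigr)^{1/2} . \]
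\end{lemma}
\begin{proof}
Write $\xi=\xi'+\xi''$ by assigning each coordinate independently and uniformly to one of the two parts. Let $\E'$ average over this assignment. Then
\[ \xi^\top G\xi-\tr G=4\E'[\xi'^\top G\xi''],\qquad 4\E'\|G\xi''\|^2=\|G\xi\|^2+\E\|G\xi\|^2 . \]
Put $X:=\xi'^\top G\xi''/\|G\xi''\|$, with $0/0=0$. Given the assignment and $\xi''$, this is a sum of independent signs whose coefficient vector has norm at most one. Hence $\E e^{X^2/4}\le\sqrt2$. By the inequalities of Jensen and Markov, $\E'X^2\le4t$ with probability at least $1-2e^{-t}$. The claim follows from Cauchy--Schwarz.
\end{proof}

\end{document}
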